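\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Proof}{\smallskip\noindent\textit{\textbf{Proof:}}\quad}
\newcommand{\Proofof}[1]{\smallskip\noindent\textit{\textbf{Proof of #1:}}\quad}
\newcommand{\QED}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\norm}[1]{\|#1\|}

\title{Row Sampling with Subquadratic Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms that sample the rows of a tall $n\times d$ matrix $A$ by leverage scores remember, in one form or another, a $d\times d$ matrix. We determine what is lost without it. Suppose that we want a spectral approximation with multiplicative error $\epsilon$ and additive error $\delta$, and let $\kappa=\epsilon\norm{A}_2^2/\delta$. With $\Oh(d^2)$ words of working memory, the online algorithm of Cohen, Musco and Pachocki keeps $\Oh(d\log\kappa/\epsilon^2)$ rows.

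We give an online algorithm that stores only $\Oh(\log(d/\epsilon))$ vectors, solves no linear systems, and keeps $\Oh(d\sqrt{\kappa}\log d/\epsilon^2)$ rows. Our main result is that almost nothing more can be gained until the memory is nearly quadratic. For fixed $\gamma>0$, polynomially bounded $\kappa$ and $d^{-1/2+\gamma}\le\epsilon\le 1/8$, every randomized algorithm with $d^{2-\gamma}$ bits of memory must keep $\Omega(d\sqrt{\kappa}/\epsilon^2)$ rows. This holds even with any constant number of passes and unlimited computation. With fewer than about $\epsilon^2d$ bits, an online algorithm needs $\Omega(d\kappa/\epsilon^2)$ rows. Thus, as memory grows, the optimal dependence on $\kappa$ falls in two jumps, from $\kappa$ to $\sqrt\kappa$ to $\log\kappa$.
\end{abstract}

\section{Introduction}

\subsection{Background}

Least squares regression and many related computations use an $n\times d$ matrix $A$ only through the quadratic form $\norm{Ax}^2$. When $n\gg d$, it pays to replace $A$ by a few of its rows, suitably rescaled. We call $\tilde A$ an \emph{$(\epsilon,\delta)$-approximation} of $A$ if
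\begin{equation}\label{eq:approx}
(1-\epsilon)A^TA-\delta I\ \preceq\ \tilde A^T\tilde A\ \preceq\ (1+\epsilon)A^TA+\delta I .
\end{equation}
Throughout, $\norm{\cdot}$ is the Euclidean or spectral norm, $\lambda:=\delta/\epsilon$, and $\kappa\ge1$ is an upper bound on $\norm{A}^2/\lambda$. For $\lambda=\sigma_{\min}(A)^2$ the error in \eqref{eq:approx} is purely multiplicative, and we may take $\sqrt\kappa$ to be the condition number of $A$.

With full access to $A$, the sample size need not depend on $\kappa$. Leverage score sampling gives $\Oh(d\log d/\epsilon^2)$ rows \cite{SS11}, and the barrier method gives $\Oh(d/\epsilon^2)$ \cite{BSS12}.

\subsection{Memory in Streaming and Online Row Sampling}

Cohen, Musco and Pachocki \cite{CMP16} introduced the online version of the problem, in which the fate of each row is settled when it arrives. They showed that $\Theta(d\log\kappa/\epsilon^2)$ rows are necessary and sufficient. They also observed that an online algorithm is a filter. Accepted rows can be sent to an output stream and forgotten, so the working memory can be smaller than the output. Their \textsc{Slim-Sample} algorithm saves a factor of $\epsilon^{-2}$ in this way.

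That algorithm still stores a constant factor approximation of the rows seen so far. Other streaming and online samplers likewise store such an approximation, or the Gram matrix itself \cite{KL13,KPPS17,GK19,BDM20,GKP26}. For dense rows this takes about $d^2$ numbers. Less is enough for matrices close to low rank \cite{CMM17}. For general matrices, the best guarantee we know of with substantially less memory comes from sampling by squared row norms \cite{RV07}. This uses no memory at all and keeps $\Oh(d\kappa\log d/\epsilon^2)$ rows.

The two extremes are exponentially far apart in their dependence on $\kappa$. The usual streaming lower bounds do not explain the gap. They count the bits needed to \emph{store} a spectral approximation, and a filter does not have to store one. Indeed, a random projection of $(A^TA+\lambda I)^{-1/2}$ onto $\Oh(\log n)$ vectors is enough to estimate all the sampling probabilities \cite{SS11}. It is therefore natural to hope for a near-optimal sampler with near-linear memory.

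\subsection{Our Results}

We show that there is no such sampler, and we find the best sample size that is possible. The table summarizes the online problem when $n$ and $\kappa$ are polynomial in $d$, the constant $\gamma>0$ is fixed, and $d^{-1/2+\gamma}\le\epsilon\le1/8$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ll|ll}
Working memory & \multicolumn{2}{l|}{Rows sufficient} & \multicolumn{2}{l}{Rows necessary}\\ \hline
at most $\epsilon^2d/72$ bits & $\Oh(d\kappa\log d/\epsilon^2)$ & \cite{RV07} & $\Omega(d\kappa/\epsilon^2)$ & Thm.~\ref{thm:sublinear}\\
$\tilde\Oh(d)$ to $d^{2-\gamma}$ bits & $\Oh(d\sqrt\kappa\log d/\epsilon^2)$ & Thm.~\ref{thm:upper} & $\Omega(d\sqrt\kappa/\epsilon^2)$ & Thm.~\ref{thm:lower}\\
$\Oh(d^2)$ words & $\Oh(d\log\kappa/\epsilon^2)$ & \cite{CMP16} & $\Omega(d\log\kappa/\epsilon^2)$ & \cite{CMP16}
\end{tabular}
\end{center}

The middle line is the main contribution. Its two bounds agree in $d$, $\kappa$ and $\epsilon$ at once, up to one factor of $\log d$. The lower bound also applies to algorithms that are not online: they may make several passes, annotate the rows, and leave the choice of weights to someone who knows all of $A$. So the factor $\sqrt\kappa$ is the price of limited memory, and the quadratic memory used in \cite{CMP16} is necessary up to a factor of $d^{o(1)}$. The hard inputs are dense, as they must be, since a sample of sparse rows fits in less memory.

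Our algorithm takes a few random vectors and nudges each of them towards the hyperplane orthogonal to every arriving row. A row is important if it still has a large inner product with them. Measuring novelty by the error of regressors fitted to random targets is an idea from machine learning \cite{CFT20,AZG22}. We combine it with the random projection of \cite{SS11} and the classical energy argument for online gradient descent \cite{CLW96}.

The closest earlier lower bounds concern streaming null vectors and linear prediction \cite{DKS19,SSV19}, and convex optimization with limited memory \cite{MSSV22,Bla24}. In particular, Blanchard \cite{Bla24} uses a multilevel construction to show that subquadratic memory forces a polynomial dependence on the accuracy in feasibility problems, and our recursion is in the same spirit. Those arguments rely on the algorithm producing a useful vector. A sampler produces only one bit per row, so we need to show that it cannot even \emph{test} whether a row is redundant.

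We derive this from a communication lower bound for interleaved products of orthogonal matrices. Interleaved products were studied over finite groups by Gowers and Viola \cite{GV19}, and over unitary groups in \cite{AGL23,WWY26}. Here we need a bound that is nearly quadratic in the dimension, which can only hold for a limited number of rounds. Hiding spectral information along long paths or cycles goes back to \cite{VY11,LW16}; see \cite{Yan26} for recent nearly optimal bounds on sketching Schatten norms.

\section{Overview}

The ridge leverage score of the $i$-th row $a_i$ of $A$ is $l_i:=a_i^T(A^TA+\lambda I)^{-1}a_i$. These scores are at most $1$ and sum to at most $d$. Sampling by any overestimates of them gives an $(\epsilon,\delta)$-approximation with high probability, and its size is $\Oh(\log d/\epsilon^2)$ times the sum of the overestimates \cite[Theorem 2.1]{CMP16}. Sampling by norms uses the overestimate $\norm{a_i}^2/\lambda$. The algorithm \textsc{Probe-Sample} (Figure~\ref{fig:probe}) uses a much smaller multiple of $\norm{a_i}^2$, plus a correction read from $k$ probe vectors.

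\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$\textsc{Probe-Sample}(A,\epsilon,\delta)$, for a stream of rows $a_1,\dots,a_n\in\R^d$.
\begin{enumerate}
\item Put $\lambda:=\delta/\epsilon$, $c:=40\ln d/\epsilon^2$ and $k:=\lceil24\ln(8d^2/\epsilon)\rceil$.
\item For $i=1,\dots,n$:
\begin{enumerate}
\item Let $h\ge0$ be the least integer with $\sum_{j\le i}\norm{a_j}^2\le4^hd\lambda$, and let $\eta:=1/(2^h\lambda)$.
\item If $i=1$ or $h$ has changed, fill $G\in\R^{d\times k}$ with independent random entries $\pm1/\sqrt k$.
\item Let $z:=G^Ta_i$ and $\tilde l_i:=\min(\eta\norm{a_i}^2+2\norm{z}^2/\lambda,\ 1)$.
\item With probability $p_i:=\min(c\tilde l_i,1)$, write $a_i/\sqrt{p_i}$ to the output.
\item If $\eta\norm{a_i}^2\le1$, replace $G$ by $G-\eta a_iz^T$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Online sampling with near-linear memory}
\label{fig:probe}
\end{figure}

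\begin{theorem}\label{thm:upper}
Let $d\ge2$, $\epsilon\in(0,1)$ and $\delta>0$. For every fixed input $A$, the output of \textsc{Probe-Sample} is an $(\epsilon,\delta)$-approximation with probability at least $1-1/d$. Its expected number of rows is
\[
\Oh\Big(\big(d+\norm{A}_F\sqrt{d/\lambda}\,\big)\log d/\epsilon^2\Big)=\Oh(d\sqrt\kappa\log d/\epsilon^2).
\]
The algorithm stores $\Oh(d\log(d/\epsilon))$ numbers and makes $\Oh(\log(d/\epsilon))$ arithmetic operations per nonzero entry of $A$. Given bounds on $n$ and $\kappa$, it suffices to store each number to $\Oh(\log(nd\kappa/\epsilon))$ bits.
\end{theorem}

Our lower bounds hold in a generous model. A \emph{$p$-pass sampler with $S$ bits} reads the rows of a real matrix in order, $p$ times, and carries an $S$-bit state from each row to the next. While reading a row it may compute without limit. It may use all the parameters, the pass number, its position in the stream, and an unlimited string of random bits. It may also attach a note of any length to the row, which it sees again with that row in later passes. In the last pass it keeps or discards each row. The notes allow it, for instance, to filter its own earlier output.

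An input is \emph{admissible} if $\norm{A}^2\le\kappa\lambda$. A sampler is \emph{valid} if, on each admissible input, with probability at least $2/3$ there is some rescaling of the kept rows that is an $(\epsilon,\delta)$-approximation. Its \emph{cost} is the supremum, over admissible inputs, of the expected number of kept rows.

\begin{theorem}\label{thm:lower}
For every $\gamma\in(0,1/2)$ there are constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, $d^{-1/2+\gamma}\le\epsilon\le1/8$, $\kappa\ge1$ and $p\ge1$. Put
\[
L:=\max\Big(1,\Big\lceil\frac{2\ln\kappa}{\gamma\ln d}\Big\rceil\Big),\qquad\Lambda:=C^pL,
\]
and assume that $\Lambda\le d^{\gamma/8}$. Then every valid $p$-pass sampler with at most $d^{2-\gamma}$ bits has cost at least
\[
\Lambda^{-L}\cdot d\sqrt\kappa/\epsilon^2 .
\]
\end{theorem}

\begin{corollary}
Fix $\gamma$, and let $\epsilon$ and the memory be as in Theorem~\ref{thm:lower}.
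\begin{enumerate}
\item If $p=\Oh(1)$ and $\kappa\le d^{\Oh(1)}$, the cost is $\Omega(d\sqrt\kappa/\epsilon^2)$.
\item If $p=o(\log d)$ and $d^{\Omega(1)}\le\kappa\le\exp(d^{o(1)})$, the cost is at least $d\kappa^{1/2-o(1)}/\epsilon^2$.
\end{enumerate}
\end{corollary}
\Proof
In the first case $L$ and $\Lambda$ are bounded. In the second, $L=\Oh(\ln\kappa/\ln d)$ and $\ln\Lambda=o(\ln d)$, so $\Lambda^L=\kappa^{o(1)}$.
\QED

With too little memory for even one probe vector, sampling by norms is essentially optimal.

\begin{theorem}\label{thm:sublinear}
Let $d^{-1/2}\le\epsilon\le1/8$ and $\kappa\ge1$. Every valid one-pass sampler with at most $\epsilon^2d/72$ bits has cost $\Omega(d\kappa/\epsilon^2)$.
\end{theorem}

We briefly describe the proof of Theorem~\ref{thm:lower}. The basic stream consists of $r$ batches, each with $\Omega(d)$ rows and constant norm. Each batch differs from a common base matrix in its own block of about $d/r$ columns. The difference has a kernel, which is determined by a chain of rotations. These rotations are visible alternately inside and outside the batch.

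By changing a sign in any few rows of the batch, we can make them the only rows that see certain directions in this kernel. Their energy in those directions is about $1/r$, so they become indispensable when $\lambda\approx1/r$. To notice the change, the sampler would have to multiply out the chain. Section~\ref{sec:chain} shows that it cannot. It must therefore keep a constant fraction of every batch of the unchanged stream. This gives $\Omega(rd)$ rows, while $\kappa\approx r/\lambda\approx r^2$.

The construction needs $(d/r)^2$ to exceed the memory. To reach larger $\kappa$ we compose $L$ levels of it by matrix multiplication. The details are in Section~\ref{sec:lower}.

\section{Analysis of the Sampling Scheme}

The following lemma shows that a single sweep of gradient steps gives overestimates of the leverage scores, whether or not it has converged, and that their sum is small.

\begin{lemma}\label{lem:sweep}
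Let $b_1,\dots,b_m$ be rows in distinct positions of $A$, with $\eta\norm{b_j}^2\le1$ for all $j$. Let $T_0:=I$ and $T_j:=(I-\eta b_jb_j^T)T_{j-1}$. Then for every $a\in\R^d$,
\[
a^T(A^TA+\lambda I)^{-1}a\le\eta\norm{a}^2+\norm{T_m^Ta}^2/\lambda .
\]
Moreover, $\sum_{j=1}^m\norm{T_{j-1}^Tb_j}^2\le d/\eta$.
\end{lemma}
\Proof
For every vector $u$, expanding the square gives
\begin{equation}\label{eq:energy}
\norm{(I-\eta b_jb_j^T)u}^2\le\norm{u}^2-\eta(b_j^Tu)^2 .
\end{equation}
Compute $w:=T_m^Ta$ by applying the factors to $a$ one at a time. Factor $j$ subtracts $y_jb_j$ from the current vector $u$, where $y_j=\eta b_j^Tu$. By \eqref{eq:energy} it lowers the squared norm by at least $y_j^2/\eta$. Hence $a=A^Ty+w$ for a vector $y$ with $\norm{y}^2\le\eta\norm{a}^2$. By Cauchy--Schwarz, every $v$ satisfies
\[
(a^Tv)^2=(y^TAv+w^Tv)^2\le\big(\norm{y}^2+\norm{w}^2/\lambda\big)\cdot v^T(A^TA+\lambda I)v .
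\]
Taking $v=(A^TA+\lambda I)^{-1}a$ proves the first claim. Applying \eqref{eq:energy} to the columns of $T_{j-1}$ gives $\norm{T_j}_F^2\le\norm{T_{j-1}}_F^2-\eta\norm{T_{j-1}^Tb_j}^2$. The second claim follows because $\norm{T_0}_F^2=d$.
\QED

\Proofof{Theorem \ref{thm:upper}}
A \emph{phase} is a maximal run of rows with the same $h$. Call a row \emph{light} if $\eta\norm{a_i}^2\le1$. When row $i$ arrives we have $G=TG_0$. Here $G_0$ is the random matrix drawn at the start of the phase, and $T$ is the product from Lemma~\ref{lem:sweep} over the earlier light rows of the phase. Thus $z=G_0^Tw_i$, where $w_i:=T^Ta_i$ is not random, and $\E\norm{z}^2=\norm{w_i}^2$.

\emph{Size.} A row that is not light has $\tilde l_i\le\eta\norm{a_i}^2$. By the second claim of the lemma, the expected sum of the $\tilde l_i$ over phase $h$ is at most
\[
\eta\cdot4^hd\lambda+2d/(\eta\lambda)=3\cdot2^hd .
\]
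The last phase has $2^h\le\max(1,2\norm{A}_F/\sqrt{d\lambda})$. Summing over phases and multiplying by $c$ gives the first bound. The second follows from $\norm{A}_F^2\le d\kappa\lambda$.

\emph{Accuracy.} Ignore zero rows, so that every $p_i$ is positive. Call row $i$ \emph{bad} if $\tilde l_i<l_i$. By the first claim of the lemma, this requires $\norm{G_0^Tw_i}^2<\norm{w_i}^2/2$. The Johnson--Lindenstrauss bound for random signs \cite{Ach03} shows that this has probability at most $e^{-k/24}\le\epsilon/(8d^2)$.

Let $u_i:=(A^TA+\lambda I)^{-1/2}a_i$, so that $\norm{u_i}^2=l_i$ and $\sum_iu_iu_i^T\preceq I$. Let $\xi_i$ be the indicator that row $i$ is kept. It suffices to show that $\sum_i(\xi_i/p_i-1)u_iu_i^T$ has norm at most $\epsilon$. The probes do not depend on the $\xi_i$, and given the probes the $\xi_i$ are independent.

The sum over the bad rows has expected norm at most $2\sum_il_i\cdot\epsilon/(8d^2)\le\epsilon/(4d)$. Its norm therefore exceeds $\epsilon/2$ with probability at most $1/(2d)$. Every other row has $p_i=1$ or $p_i\ge cl_i$. So, given the probes, the other terms have mean zero and norm at most $1/c$, and their expected squares sum to at most $I/c$. By the matrix Bernstein inequality \cite{Tro12}, the norm of their sum exceeds $\epsilon/2$ with probability at most
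\[
2d\exp\Big(-\frac{\epsilon^2/8}{1/c+\epsilon/(6c)}\Big)\le2d\,e^{-c\epsilon^2/10}\le\frac1{2d}.
\]

\emph{Time and memory.} Steps (c) and (e) touch only the rows of $G$ indexed by the support of $a_i$. Step (b) can be done lazily, by tagging each row of $G$ with the phase in which it was last drawn.

For the bit bound, round each $\norm{a_j}^2$ in step (a) up to a multiple of $\lambda/n$. This adds at most $\lambda$ to the total, so $\eta\lambda\ge1/(3\sqrt\kappa)$ throughout. Round the entries of $G$ to multiples of $\nu$ whenever they change. The updates are contractions, so the entries stay bounded by $\Oh(\sqrt d)$ and the accumulated error has norm at most $(n+1)\nu\sqrt{dk}$. For $\nu=1/\mathrm{poly}(n,d,k,\kappa)$, the squared error in $z$ is then at most $\eta\lambda\norm{a_i}^2$. This changes $\eta\norm{a_i}^2+2\norm{z}^2/\lambda$ by a factor of at most $5$. Multiplying the computed value by $5$ preserves both guarantees.
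\QED

\section{Interleaved Products of Rotations}\label{sec:chain}

In this section a \emph{uniform} matrix is a Haar distributed element of the orthogonal group $\Orth(q)$, and distances between distributions are in total variation. Fix $\beta\in(0,1]$, let $t:=\lceil48/\beta\rceil$, and let $q_0$ be large enough in terms of $\beta$.

A \emph{chain of length $N$} is a tuple $(Q_0,P_1,Q_1,\dots,P_N,Q_N)$ of orthogonal matrices. Its product is $\Pi:=Q_NP_N\cdots Q_1P_1Q_0$. Alice holds the $P_i$ and Bob holds the $Q_i$. Write $J_b$ for the first $b$ columns of an identity matrix. We define distributions $\mu^+(N,q,b)$ and $\mu^-(N,q,b)$ on chains in $\Orth(q)$ as follows. The product $\Pi$ is uniform subject to $\Pi J_b=\pm J_b$. The first $2N$ factors are uniform, and independent of each other and of $\Pi$. This determines the last factor. For $b=0$, all the factors are independent and uniform.

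The \emph{advantage} of a protocol on two distributions is the absolute difference between its acceptance probabilities. Protocols may use public randomness. The players alternate, and at the end one designated player accepts or rejects.

\begin{theorem}\label{thm:chain}
Let $N_0:=1$ and $N_m:=t(N_{m-1}+1)$, so that $N_m\le(2t)^m$. Let $\bar q\ge\max(q_0,b)$ be an integer, let $q\ge2^m\bar q$, and let $S\le\bar q^{\,2-\beta}/2$. Every protocol with $m$ messages of $S$ bits, in which Alice speaks first, has advantage at most $N_m\bar q^{\,-3}$ on $\mu^\pm(N_m,q,b)$.
\end{theorem}

We first show that after one message from Alice, Bob knows almost nothing about where the chain sends a single vector. We then extend this to a subspace of half the dimension. Finally, we place a smaller instance inside that subspace and remove the first message, in the manner of round elimination \cite{MNSW98}.

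We use some standard facts about spherical harmonics. The space $L^2$ of the unit sphere in $\R^q$, with its uniform probability measure, is the orthogonal sum of the spaces $\mathcal H_\ell$ of homogeneous harmonic polynomials of degree $\ell\ge0$. Each $\mathcal H_\ell$ carries an absolutely irreducible representation $\pi_\ell$ of $\Orth(q)$, with character $\chi_\ell$ and dimension $D_\ell\ge\binom{q-2+\ell}{\ell}$. We also use the first fundamental theorem of invariant theory \cite{Wey39}: an $\Orth(q)$-invariant polynomial in several vectors is a polynomial in their inner products.

\begin{lemma}\label{lem:character}
Let $q\ge q_0$ and $\ell\ge1$. Let $s$ be the least even integer with $s\ge2q^{2-\beta}/\log_2D_\ell$. For a uniform matrix $U$,
\[
\big(\E\chi_\ell(U)^s\big)^{1/s}\le D_\ell^{1-\beta/4}.
\]
\end{lemma}
\Proof
The expectation is the dimension of the invariant subspace of $\mathcal H_\ell^{\otimes s}$. Its elements are invariant polynomials in $s$ vectors, homogeneous of total degree $s\ell$. Put $a:=s+1$. The dimension is at most the number of monomials of degree $s\ell/2$ in $sa/2$ inner products, which is at most
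\[
\binom{sa/2+s\ell/2}{s\ell/2}\le\Phi^{s/2},\qquad\text{where }\Phi:=(1+\ell/a)^a(1+a/\ell)^\ell .
\]
It remains to show that $\Phi^{1/2}\le D_\ell^{1-\beta/4}$. Write $q':=q-2$.

Suppose first that $\ell\le q'$. Then $D_\ell\ge(1+q'/\ell)^\ell\ge2^\ell$. So $a\le2q^{2-\beta}/\ell+3$, and $a/\ell\le5q^{2-\beta}/\ell^2$. For all $x>0$,
\[
(1+x)(1+1/x)^x\le(1+2\sqrt x)^2 .
\]
Indeed, for $x\le1$ each factor on the left is at most $1+2\sqrt x$, because $(1+1/x)^x\le e^{\sqrt x}$. For $x\ge1$ the left side is at most $3+3x$. Taking $x=a/\ell$, we get for large $q$
\[
\Phi^{1/2}\le\big(1+5q^{1-\beta/2}/\ell\big)^\ell\le\big(1+q^{-\beta/3}q'/\ell\big)^\ell .
\]
The inequality $1+q^{-\beta/3}x\le(1+x)^{1-\beta/4}$ holds at $x=0$ and, for large $q$, at $x=q$. By concavity it holds at $x=q'/\ell$. This settles the first case.

Now suppose that $\ell>q'$. Then $D_\ell\ge(1+\ell/q')^{q'}\ge2^{q'}$, so $a\le6q^{1-\beta}$. For large $q$,
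\[
\Phi\le\big(e(1+\ell)\big)^a\le\big(eq(1+\ell/q')\big)^a\le(1+\ell/q')^{a(1+\log_2(eq))}\le D_\ell .
\]
\QED

\begin{lemma}\label{lem:vector}
Let $q\ge q_0$. Let $P_1,\dots,P_t,Q_1,\dots,Q_{t-1}\in\Orth(q)$ and a unit vector $g$ be independent and uniform. Let $M$ be a function of $P=(P_1,\dots,P_t)$ with at most $q^{2-\beta}/2$ bits, and put
\[
y:=P_tQ_{t-1}P_{t-1}\cdots Q_1P_1g .
\]
Replacing $y$ by an independent uniform unit vector changes the law of $(M,Q,g,y)$ by at most $q^{-4}$.
\end{lemma}
\Proof
Let $S':=q^{2-\beta}$. The messages of probability below $2^{-S'}$ have total probability at most $2^{-S'/2}\le q^{-4}/2$. Condition on any other message. Then $P$ has density at most $2^{S'}$ with respect to the uniform law. Let $P'$ be an independent copy of $P$ under this conditioning.

Let $\nu$ be the law of $y$ given the message, $Q$ and $g$. Let $\phi_\ell(x)\in\R^{D_\ell}$ list the values at $x$ of an orthonormal basis of $\mathcal H_\ell$. Then $\phi_\ell(Ux)=\pi_\ell(U)\phi_\ell(x)$ and $\E_g\phi_\ell(g)\phi_\ell(g)^T=I$. Let $U:=P_tQ_{t-1}\cdots Q_1P_1$, and let $U'$ be the same product with $P'$ in place of $P$. The expected squared norm of the degree $\ell$ part of $\nu$ is
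\[
\E_{Q,g}\big\|\E_{y\sim\nu}\phi_\ell(y)\big\|^2
=\E_{P,P',Q}\tr\big(\pi_\ell(U)^T\pi_\ell(U')\big)
=D_\ell^{1-t}\E_{P,P'}\prod_{i=1}^t\chi_\ell(P_i^TP_i').
\]
For the second equality, average over $Q_{t-1},\dots,Q_1$ in turn, using Schur's lemma in the form $\E\,\pi_\ell(Q_i)^TB\,\pi_\ell(Q_i)=(\tr B/D_\ell)I$.

The pair $(P,P')$ has density at most $2^{2S'}$, and under the uniform law the matrices $P_i^TP_i'$ are independent and uniform. With $s$ from Lemma~\ref{lem:character}, H\"older's inequality bounds the last display by
\[
D_\ell^{1-t}\cdot2^{2S'/s}\cdot D_\ell^{t(1-\beta/4)}\le D_\ell^{2-t\beta/4}\le D_\ell^{-10}.
\]
Since $D_\ell\ge q-2+\ell$, the sum of these bounds over $\ell\ge1$ is at most $q^{-8}$. So $\nu$ almost surely has a density $f\in L^2$, and $\E\norm{f-1}_{L^2}^2\le q^{-8}$. The expected distance from $\nu$ to the uniform law is therefore at most $q^{-4}/2$.
\QED

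From now on we repeatedly use Kilian's randomization of a product \cite{Kil88}. Given fixed orthogonal matrices $U_1,\dots,U_K$, replace each $U_e$ by
\begin{equation}\label{eq:kilian}
R_eU_eR_{e-1}^T ,
\end{equation}
where $R_1,\dots,R_{K-1}$ are independent and uniform. For any fixed orthogonal $R_0$ and $R_K$, the first $K-1$ new factors are independent and uniform, and the new product is $R_KU_K\cdots U_1R_0^T$. If $R_K$ is independent and uniform as well, then so are all $K$ new factors.

\begin{lemma}\label{lem:frame}
Let $q\ge2q_0$ and $b\le q/2$. Let $M$ be a function of $(P_1,\dots,P_t)$ with at most $(q/2)^{2-\beta}/2$ bits. The laws of $(M,Q_0,\dots,Q_t)$ under $\mu^+(t,q,b)$ and $\mu^+(t,q,0)$ are within distance $(q/2)^{-3}$.
\end{lemma}
\Proof
Consider first $\mu^+(t,q',1)$ in any dimension $q'\ge q/2$. The first $2t$ factors are independent and uniform. The last is uniform subject to $Q_ty=e_1$, where $y$ is as in Lemma~\ref{lem:vector} with $g=Q_0e_1$. If $y$ is replaced by an independent uniform vector, then $Q_t$ becomes independent and uniform. So the laws of the message and Bob's input under $\mu^+(t,q',1)$ and $\mu^+(t,q',0)$ are within $(q/2)^{-4}$.

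Now let $0\le j<b$. Take a chain in $\Orth(q-j)$, replace each factor $U$ by $I_j\oplus U$, and apply \eqref{eq:kilian} with identity matrices at the two ends. This turns $\mu^+(t,q-j,0)$ into $\mu^+(t,q,j)$, and $\mu^+(t,q-j,1)$ into $\mu^+(t,q,j+1)$. For fixed $R_e$, the message is a function of Alice's factors in the smaller chain, and Bob's input is a function of his. Hence passing from $j$ to $j+1$ costs at most $(q/2)^{-4}$. Sum over $j$.
\QED

\Proofof{Theorem \ref{thm:chain}}
We use induction on $m$. For $m=0$ the advantage is zero, because each player's own factors are independent and uniform under both distributions.

Let $m\ge1$, and fix the coins of the protocol to maximize its advantage. Put $N:=N_{m-1}+1$ and $q':=\lfloor q/2\rfloor\ge2^{m-1}\bar q$. We build a protocol for chains $(\tilde Q_0,\tilde P_1,\dots,\tilde P_N,\tilde Q_N)$ in $\Orth(q')$. Fix such a chain whose product sends $J_b$ to $\pm J_b$, and consider the following ideal experiment.

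Independently for $j=1,\dots,N$, draw a block $(Q_{j,0},P_{j,1},\dots,P_{j,t},Q_{j,t})$ from $\mu^+(t,q,q')$, and then multiply $Q_{j,t}$ on the left by $\tilde P_j\oplus I$. The product of block $j$ now acts on the first $q'$ coordinates as $\tilde P_j$. Let $R$ be uniform subject to $RJ_b=J_b$. Join the blocks into a chain of length $tN=N_m$, using as Bob's first, connecting and last factors
\[
Q_{1,0}(\tilde Q_0\oplus I),\qquad Q_{j+1,0}(\tilde Q_j\oplus I)Q_{j,t}\quad(0<j<N),\qquad R(\tilde Q_N\oplus I)Q_{N,t}.
\]
Each factor except the last is uniform given the preceding ones. The product sends $J_b$ to $\pm J_b$. Because of $R$, it is uniform subject to this and independent of all factors but the last. So the long chain has law exactly $\mu^\pm(N_m,q,b)$.

Let $M$ be Alice's first message on the long chain, and let $Q$ be the list of all the $Q_{j,i}$. Let $\omega$ be the law that $(M,Q)$ would have if all the factors of all the blocks were independent and uniform. Apply Lemma~\ref{lem:frame} to one block at a time, with the other blocks held fixed. Since multiplication by $\tilde P_j\oplus I$ preserves the uniform law, the true law of $(M,Q)$ is within $N\bar q^{\,-3}$ of $\omega$.

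The law $\omega$ does not depend on the short chain, so the players can draw $(M,Q)\sim\omega$ and $R$ publicly. Alice then draws the $P_{j,i}$ from their conditional law given $(M,Q)$ in the ideal experiment. This law depends only on her own input. Bob computes his factors from $Q$, $R$ and his input. The outcome is within $N\bar q^{\,-3}$ of the ideal experiment, and Bob already knows $M$. Running the rest of the protocol gives a protocol for $\mu^\pm(N,q',b)$ with $m-1$ messages, in which Bob speaks first. The advantage drops by at most $2N\bar q^{\,-3}$.

Finally we exchange the roles. Given a chain from $\mu^\pm(N_{m-1},q',b)$, add an identity factor at each end and apply \eqref{eq:kilian} publicly, with identity matrices as the two outer $R_e$. The result has law $\mu^\pm(N,q',b)$, and the original Alice holds the factors in Bob's positions. The induction hypothesis now applies. The original advantage is thus at most $(N_{m-1}+2N)\bar q^{\,-3}\le N_m\bar q^{\,-3}$.
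\QED

\section{Matching Lower Bounds}\label{sec:lower}

Throughout this section $\epsilon\le1/8$ and $b:=\lceil\epsilon^{-2}\rceil$. Let $B$ be the edge--vertex incidence matrix of the complete graph on $b$ vertices, divided by $\sqrt b$. Thus $B^TB=I-\mathbf 1\mathbf 1^T/b$. As in \cite{CMP16}, the factor $\epsilon^{-2}$ comes from the difficulty of sparsifying the complete graph \cite{BSS12}. We include a proof of the form we need.

\begin{lemma}\label{lem:clique}
Suppose that $Z\in\R^{d\times b}$ satisfies $\norm{Z}^2\le D$, and that $AZ$ equals $\sqrt{\lambda D}\,B$ on a set $\mathcal I$ of rows and is zero on the others. Then every $(\epsilon,\delta)$-approximation made of rescaled rows of $A$ uses at least $b/(128\epsilon^2)$ rows of $\mathcal I$.
\end{lemma}
\Proof
The matrix $\mathcal L:=Z^T\tilde A^T\tilde AZ/(\lambda D)$ is the Laplacian of a weighted graph whose edges are the rows used from $\mathcal I$. By \eqref{eq:approx}, $\norm{\mathcal L-B^TB}\le2\epsilon$. In particular $\mathcal L_{ii}\ge1-1/b-2\epsilon\ge1/2$. Suppose that vertex $i$ has $f$ neighbors. Column $i$ of $\mathcal L-B^TB$ has norm at most $2\epsilon$, and its entries at these neighbors sum to $f/b-\mathcal L_{ii}$. Hence $1/2\le f/b+2\epsilon\sqrt f$, which forces $f\ge1/(64\epsilon^2)$.
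\QED

\subsection{Planting Rows Undetectably}

We use the following standard estimate \cite{DS01}. The extreme singular values of an $n_1\times n_2$ standard Gaussian matrix, $n_1\ge n_2$, satisfy each of the inequalities
\begin{equation}\label{eq:gauss}
\sigma_{\min}\ge\sqrt{n_1}-\sqrt{n_2}-u,\qquad\sigma_{\max}\le\sqrt{n_1}+\sqrt{n_2}+u
\end{equation}
with probability at least $1-e^{-u^2/2}$.

Fix $m$ and $q$. Let $K:=2N_m+1$, $w:=(K+1)q$ and $\bar q:=\lfloor q/2^{m+1}\rfloor$. We assume that
\begin{equation}\label{eq:conditions}
\bar q\ge\max(q_0,b),\qquad(2K+2)b\le q/16,\qquad S\le\bar q^{\,2-\beta}/2 .
\end{equation}

View $\R^w$ as $K+1$ copies of $\R^q$, indexed by the vertices $0,\dots,K$ of a path. Draw independent uniform $U_1,\dots,U_K\in\Orth(q)$. For $c\in\R^q$, let $E_ec\in\R^w$ be the vector with $-c$ at vertex $e-1$, with $U_ec$ at vertex $e$, and with zeros elsewhere. For independent standard Gaussian vectors $h=(h_0,\dots,h_K)\in\R^w$ and $c_1,\dots,c_K\in\R^q$, put
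\begin{equation}\label{eq:rows}
x:=h-\sum_{e\text{ even}}E_ec_e,\qquad y:=h+\sum_{e\text{ odd}}E_ec_e .
\end{equation}
A \emph{plain pair} with $d'$ rows consists of two matrices $X,Y\in\R^{d'\times w}$ whose corresponding rows are independent copies of $(x,y)$, all using the same $U_e$. Given the $U_e$, both $x$ and $y$ are centered Gaussian with covariance at most $3I$. This is because $E_e^TE_e=2I$ and edges of the same parity are disjoint.

\begin{lemma}\label{lem:plant}
Assume \eqref{eq:conditions}, and let $F\in\R^{d'\times b}$ have orthonormal columns. A plain pair $(X,Y)$ can be coupled with a matrix $Y'$ so that:
\begin{enumerate}
\item $\norm{Y'-Y}\le\sqrt q$.
\item With probability at least $1-e^{-q/32}$, there is $V\in\R^{w\times b}$ with $(Y'-X)V=F$ and $\norm{V}^2\le4K^2/q$.
\item Suppose that Alice holds the first matrix of a pair, Bob holds the second, and Alice speaks first. Every protocol with $m$ messages of $S$ bits has advantage at most $K\bar q^{\,-3}$ on $(X,Y)$ and $(X,Y')$.
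\end{enumerate}
\end{lemma}
\Proof
The law of $(X,Y)$ does not change if both matrices are multiplied on the left by the same orthogonal matrix. So we may assume that $F=J_b$, and only the first $b$ rows will be modified.

\emph{A change of variables.} Let $T_0:=I$ and $T_e:=U_e\cdots U_1$. In \eqref{eq:rows}, write $h_e=T_e\hat h_e$ and $c_e=T_{e-1}\hat c_e$. For row $i$, collect the vectors $\hat h_0,\dots,\hat h_K,\hat c_1,\dots,\hat c_K$ as the columns of a matrix $W_i$. Put $j:=(2K+1)b$. Then $W:=[W_1,\dots,W_b]$ is a standard Gaussian $q\times j$ matrix, independent of the $U_e$.

Given $g\in\R^q$, consider the following shift. Add $g$ to every $\hat c_e$, and for each even $e$ subtract $g$ from $\hat h_{e-1}$ and add $g$ to $\hat h_e$. This adds $g\sigma^T$ to $W_i$, for a fixed vector $\sigma\in\{0,\pm1\}^{2K+1}$ with $\norm{\sigma}^2\le2K$. The shift leaves $x$ unchanged. It changes $y$ by the telescoping sum
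\begin{equation}\label{eq:ends}
\sum_{e=1}^KE_eT_{e-1}g=(-g,0,\dots,0,T_Kg).
\end{equation}

\emph{The coupling.} Let $\rho^2:=q/(8K)$, and let $\Sigma\in\R^{b\times j}$ be block diagonal with $b$ copies of $\sigma^T$. First draw the Gram matrix $\Gamma=W^TW$. By \eqref{eq:gauss}, with probability at least $1-e^{-q/32}$ we have $\Gamma\succeq(q/4)I$, and hence $\Gamma\succeq\rho^2\Sigma^T\Sigma$. If this event fails, complete the plain pair and set $Y':=Y$. Otherwise draw a uniform orthonormal frame $[O,O']$ in $\R^q$ with $j+b$ columns, where $O$ has $j$ of them, and set
\[
G=[g_1,\dots,g_b]:=\rho O',\qquad W^\circ:=O(\Gamma-\rho^2\Sigma^T\Sigma)^{1/2},\qquad W:=W^\circ+G\Sigma .
\]
Then $W^TW=\Gamma$, and the law of $W$ is invariant under orthogonal maps on the left. So $W$ has the correct conditional law given $\Gamma$, and $(X,Y)$ is a plain pair.

Let $(x_i^\circ,y_i^\circ)$ be the rows that $W^\circ$ would produce in place of $W$. By \eqref{eq:ends}, for $i\le b$ the actual rows are
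\[
x_i=x_i^\circ,\qquad y_i=y_i^\circ+(-g_i,0,\dots,0,T_Kg_i).
\]
Define $Y'$ by changing $T_Kg_i$ to $-T_Kg_i$ in each of these rows. Then $\norm{Y'-Y}=2\rho\le\sqrt q$, which proves part 1.

\emph{Part 2.} Let $V$ be the matrix with block $-T_eG/(2\rho^2)$ at vertex $e$. Then $E_e^TV=0$ for every $e$. Each row of $Y-X$ has the form $\sum_eE_ec_e$, so $(Y-X)V=0$. For $i\le b$, row $i$ of $(Y'-Y)V$ is $g_i^TG/\rho^2=e_i^T$, and the other rows are zero. Hence $(Y'-X)V=J_b$. Also $\norm{V}^2=(K+1)/(4\rho^2)\le4K^2/q$.

\emph{Part 3.} We may condition on a value of $\Gamma$ with $\Gamma\succeq(q/4)I$, since otherwise $Y'=Y$. Let $(U_1',\dots,U_K')$ be a chain from $\mu^\pm(N_m,q-j,b)$. Alice holds its even factors and Bob its odd factors. The players publicly draw independent uniform $R_0,\dots,R_K\in\Orth(q)$ and put
\[
U_e:=R_e(I_j\oplus U_e')R_{e-1}^T,\qquad[O,O']:=R_0J_{j+b}.
\]
By \eqref{eq:kilian}, the $U_e$ and the frame are independent and uniform, whatever the sign.

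For the rows after the first $b$, the players draw $h$ and the $c_e$ publicly, and each evaluates their own half of \eqref{eq:rows}. The matrices $T_eO=R_eJ_j$ are public, and so all the $x_i^\circ$ and $y_i^\circ$ are public. The matrix $G$ is public too. Finally, $T_KO'$ equals $\pm$ the matrix formed by columns $j+1,\dots,j+b$ of $R_K$. Bob uses these columns, without the sign, in place of $T_KO'$. Thus, with no communication, the players produce $(X,Y)$ from $\mu^+$ and $(X,Y')$ from $\mu^-$. Since $q-j\ge2^m\bar q$, Theorem~\ref{thm:chain} finishes the proof.
\QED

\subsection{Subquadratic Memory}

Let $rw\le d'$. A \emph{gadget} with $d'$ rows is built from $r$ independent plain pairs $(X_s,Y_s)$. It consists of the $r$ matrices
\[
C_s:=\frac1{7\sqrt{d'}}\big[\sqrt{d'}\,I,\ X_1,\dots,X_{s-1},\ Y_s,\ X_{s+1},\dots,X_r\big]\in\R^{d'\times(d'+rw)},\qquad s=1,\dots,r .
\]
Note that $Y_s$ appears only in $C_s$, and $X_s$ appears only in the other matrices. Call the gadget \emph{bounded} if $[X_1,\dots,X_r]$ has squared norm at most $27d'$, and the same holds after any one $X_s$ is replaced by $Y_s$. By \eqref{eq:gauss}, this fails with probability at most $(r+1)e^{-d'/2}$.

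To \emph{plant $F$ at $s$}, replace $Y_s$ by the matrix $Y_s'$ from Lemma~\ref{lem:plant}, and call the resulting matrix $C_s'$. In a bounded gadget, $C_s'$ and all the matrices $C_1,\dots,C_r$ have norm at most $(\sqrt{28}+1)/7\le1$. Suppose also that the matrix $V$ from the lemma exists. Let $Z\in\R^{(d'+rw)\times b}$ have $-7X_sV$ in its first $d'$ rows, $7\sqrt{d'}\,V$ in the rows that multiply the $s$-th pair, and zeros elsewhere. Then
\begin{equation}\label{eq:witness}
C_s'Z=F,\qquad C_{s'}Z=0\ \text{ for }s'\ne s,\qquad\norm{Z}^2\le49\cdot28\,d'\norm{V}^2\le6000K^2d'/q .
\end{equation}

\Proofof{Theorem \ref{thm:lower}}
\emph{Parameters.} Take $\beta:=\gamma/8$ and $m:=2p$, so that $K\le3(2t)^{2p}$. Let
\[
\Lambda_0:=48000K^3L,\qquad r:=\big\lfloor(\kappa^{1/L}/\Lambda_0)^{1/2}\big\rfloor .
\]
Choose $C$ so large that $\Lambda=C^pL\ge2^{m+11}\Lambda_0$ for every $p\ge1$.

Suppose first that $r=0$, so that $\sqrt\kappa<\Lambda_0^{L/2}$. Place $\lfloor d/b\rfloor$ copies of $\sqrt\lambda B$ on disjoint sets of columns. This input is admissible, and by Lemma~\ref{lem:clique} the cost is at least $d/(384\epsilon^2)$. This is enough.

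Now assume that $r\ge1$, and let
\[
q:=\Big\lfloor\frac d{2Lr(K+1)}\Big\rfloor,\qquad\Delta:=6000K^2d/q .
\]
The choice of $L$ gives $r\le d^{\gamma/4}$. Together with $\Lambda\le d^{\gamma/8}$, this gives $q\ge d/(8LrK)$ and $\bar q\ge d^{1-3\gamma/8}$. We also have $b\le2d^{1-2\gamma}$, $K\le d^{\gamma/8}$ and $\bar q^{\,2-\beta}\ge d^{2-7\gamma/8}$. So \eqref{eq:conditions} holds for large $d$. Moreover $\Delta\le\Lambda_0r$, and hence
\begin{equation}\label{eq:kappa}
(r\Delta)^L\le\kappa,\qquad r^L\ge\sqrt\kappa\,(4\Lambda_0)^{-L/2}.
\end{equation}
Put $d_\ell:=d-\ell rw$ for $0\le\ell\le L$. Then $d_\ell\ge d/2\ge rw$.

\emph{The plain stream.} Take a complete $r$-ary tree of depth $L$. At each node of depth $\ell-1$, place an independent gadget with $d_\ell$ rows. Label the $r$ edges below the node with its matrices, which have size $d_\ell\times d_{\ell-1}$. We say that these edges are at level $\ell$. Split the $d_L$ coordinates into $\lfloor d_L/b\rfloor$ groups of size $b$, ignoring any that remain. Let $H$ be the matrix that applies $B$ to each group, so that $\norm{H}=1$.

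For a leaf $\tau$ whose path from the root has labels $C^{(1)},\dots,C^{(L)}$, define the batch
\[
A_\tau:=\sqrt{\lambda\Delta^L}\;H\,C^{(L)}\cdots C^{(1)} .
\]
The \emph{plain stream} lists these batches in left-to-right order. Let $\mathcal I_{\tau,j}$ be the set of rows of $A_\tau$ that come from group $j$.

There are at most $Lr^L$ gadgets, and $\ln(r^L)\le d^{\gamma/8}\ln d$. So all of them are bounded with probability $1-o(1)$. In that case $\norm{A}^2\le r^L\lambda\Delta^L\le\kappa\lambda$, and the stream is admissible. It remains admissible if some labels are replaced by planted ones.

Fix $\tau$ and $j$, and let $\mathcal E$ be the event that the sampler keeps at least $b/(128\epsilon^2)$ rows of $\mathcal I_{\tau,j}$. We will show that $\mathcal E$ has probability at least $2/3-o(1)$ on the plain stream.

\emph{The planted stream.} We plant on the edges of the path to $\tau$, from the leaf upwards. Let $F_L\in\R^{d_L\times b}$ consist of the coordinate vectors of group $j$. For $\ell=L,\dots,1$, generate the gadget that labels the path edge at level $\ell$, with $F_\ell$ planted at that edge. Let $C'^{(\ell)}$ be the new label, and let $Z_\ell$ be the matrix from \eqref{eq:witness}. It has rank $b$. Let $F_{\ell-1}$ be an orthonormal basis of its range, or an arbitrary frame if $Z_\ell$ does not exist.

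With probability $1-o(1)$, all gadgets are bounded and all the $Z_\ell$ exist. Then put
\[
Z:=Z_1F_1^TZ_2F_2^T\cdots F_{L-1}^TZ_L,\qquad\text{so that }\norm{Z}^2\le\Delta^L .
\]
We have $C'^{(\ell)}Z_\ell=F_\ell$ and $F_\ell F_\ell^TZ_{\ell+1}=Z_{\ell+1}$. By induction,
\[
C'^{(\ell-1)}\cdots C'^{(1)}Z=Z_\ell F_\ell^T\cdots F_{L-1}^TZ_L .
\]
If the path to another leaf first leaves the path to $\tau$ at level $\ell$, then its label at that level annihilates $Z_\ell$. So its batch annihilates $Z$. For $\tau$ itself, $A_\tau Z=\sqrt{\lambda\Delta^L}\,HF_L$. Lemma~\ref{lem:clique} therefore applies with $D=\Delta^L$ and $\mathcal I=\mathcal I_{\tau,j}$. As the sampler is valid, $\mathcal E$ has probability at least $2/3-o(1)$ on the planted stream.

\emph{Comparing the two streams.} We pass from the plain stream to the planted stream by switching the labels on the path one at a time, in the order $\ell=L,\dots,1$. Let $(X,Y,Y')$ be the matrices of the pair that is switched at level $\ell$. At this step the deeper labels on the path are planted and the shallower ones are plain.

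Condition on all the other plain pairs in the tree, and on all the planting variables of the deeper levels. This fixes $F_\ell$. The law of a plain pair does not depend on the frame planted in it, so the shallower plain pairs are independent of everything generated at levels $\ell,\dots,L$. Hence $(X,Y,Y')$ still has the law given by Lemma~\ref{lem:plant}.

The batches below the switched edge form an interval of the stream, and they are determined by $Y$ or $Y'$. All other batches are determined by $X$. So Bob can simulate the sampler on this interval, and Alice can simulate it on the rest. Each player remembers the notes attached to their own rows. They pass the state whenever the sampler enters or leaves the interval, which takes at most $2p$ messages, starting with Alice. Bob sees whether $\mathcal E$ occurs. By Lemma~\ref{lem:plant}, the switch changes the probability of $\mathcal E$ by at most $K\bar q^{\,-3}$. The total change is at most $LK\bar q^{\,-3}=o(1)$.

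\emph{Counting.} For large $d$ and every $(\tau,j)$, it follows that with probability at least $1/2$ the plain stream is admissible and $\mathcal E$ occurs. The sets $\mathcal I_{\tau,j}$ are disjoint. By averaging, the cost of the sampler is at least
\[
r^L\Big\lfloor\frac{d_L}b\Big\rfloor\frac b{256\epsilon^2}\ \ge\ \frac{r^Ld}{1024\epsilon^2}\ \ge\ \frac{d\sqrt\kappa}{\epsilon^2\Lambda^L},
\]
where the last step uses \eqref{eq:kappa}.
\QED

Each $\mathcal I_{\tau,j}$ has at most $b/(2\epsilon^2)$ rows. So the sampler keeps a constant fraction of the entire hard input, whose length is $\Oh(d\sqrt\kappa/\epsilon^2)$.

\subsection{Sublinear Memory}

In this regime the sampler cannot even remember which columns it has seen.

\Proofof{Theorem \ref{thm:sublinear}}
Split the columns into $f:=\lfloor d/b\rfloor\ge\epsilon^2d/4$ groups of size $b$, and draw independent fair bits $\zeta_1,\dots,\zeta_f$. The stream has $\lfloor\kappa\rfloor$ rounds, each with $f$ slots. Slot $j$ contains the rows of $\zeta_j\sqrt\lambda B$, placed on group $j$. This input is admissible.

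Fix a round and the sampler's random string. Let $M_j$ be the state just before slot $j$. It is determined by $M_1$ and $\zeta_1,\dots,\zeta_{j-1}$. By the chain rule for mutual information,
\[
\sum_jI(\zeta_j;M_j)\le\sum_jI(\zeta_j;M_1\mid\zeta_1,\dots,\zeta_{j-1})\le S .
\]
By Pinsker's inequality, the laws of $M_j$ given $\zeta_j=0$ and given $\zeta_j=1$ are within distance $\sqrt{2I(\zeta_j;M_j)}$. On average over $j$ this is at most $\sqrt{2S/f}\le1/3$.

Now let the random string vary again. Suppose that $\zeta_j=0$, but that we nevertheless supply $\sqrt\lambda B$ in this slot, followed only by zero rows. By validity and Lemma~\ref{lem:clique}, the sampler keeps at least $b/(128\epsilon^2)$ rows of the slot with probability at least $2/3$. Its behavior on these rows depends only on $M_j$ and the random string. So when $\zeta_j=1$ it does the same with probability at least $1/3$, on average over $j$. The cost is therefore at least
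\[
\lfloor\kappa\rfloor\cdot f\cdot\frac12\cdot\frac13\cdot\frac b{128\epsilon^2}=\Omega(d\kappa/\epsilon^2).
\]
\QED

\section{Future Work}

A factor of $\log d$ separates Theorems~\ref{thm:upper} and~\ref{thm:lower}. With quadratic memory the barrier method removes this factor \cite{CMP16}, and we do not know whether it can be removed with less. We have also not described the transitions near $d$ and $d^2$ bits, or the range $\epsilon<d^{-1/2+\gamma}$.

Our lower bound weakens exponentially with the number of passes, because each eliminated message multiplies the length of the chain. We expect the true dependence to be polynomial.

For rows with $s$ nonzero entries, the sampler of \cite{CMP16} needs only about $ds$ words. It would be interesting to show that the jump from $\sqrt\kappa$ to $\log\kappa$ occurs at this point for every $s$. Finally, our bounds concern a worst-case order that is fixed in advance. The corresponding questions for randomly ordered streams \cite{GK19} and adaptive streams \cite{GKP26} remain open.

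\end{document}
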